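# Minimum-Link C-Oriented Paths in O(C(n + h log h)) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a polygonal domain with $n$ vertices and $h$ holes whose edges use $C$ given orientations. We consider paths in $F$ that use only these orientations and have as few edges as possible. For a source point $s$, we give a deterministic algorithm that builds a data structure of size $O(Cn)$ in $O(C(n+h\log h))$ time. For any query point $t$, it returns the number of edges of an optimal $s$-$t$ path in $O(C\log n)$ time, and the path itself in $O(C)$ further time per edge. The construction time is optimal for every fixed set of orientations. An optimal bound was previously known only for rectilinear paths ($C=2$), and the best general bound was $O(C^2n\log n)$.

## 1 Introduction

In wire routing and motion planning, a turn is often more expensive than extra length, and only a few directions of travel are allowed. This leads to the following problem.

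A *polygonal domain* $F$ is a closed simple polygon from which the interiors of $h$ pairwise disjoint simple polygons, the *holes*, have been removed. The holes lie in the interior of the outer polygon, and there are $n$ vertices in total. Let $\mathcal C$ be a set of $C\ge2$ orientations. A path or domain is *$C$-oriented* if each of its edges has an orientation in $\mathcal C$. Throughout, $F$ and all paths are $C$-oriented, and paths may touch or follow the boundary $\partial F$.

The edges of a path are its *links*. The *link distance* $d(t)$ is the least number of links of a path in $F$ from a fixed source $s$ to $t$. A *link distance map* is a data structure that returns $d(t)$, and a path attaining it, for any query point $t$.

### 1.1 Previous Work

For unrestricted orientations, Suri [14] solved the problem in triangulated simple polygons in linear time. Mitchell, Rote, and Woeginger [13] gave a near-quadratic algorithm for one pair of points in a domain with holes.

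In rectilinear domains, $O(n\log n)$ time was achieved by Imai and Asano [9], and with linear space by Das and Narasimhan [4]. Mitchell, Polishchuk, Sysikaski, and Wang [12] built a linear-size map in $O(n+h\log h)$ time for a triangulated rectilinear domain. Their map answers distance queries in $O(\log n)$ time and reports paths in constant time per link. Chan's recent optimal triangulation algorithm [3] removes the assumption that a triangulation is given.

For general $C$, Hershberger and Snoeyink [6] treated paths of a given homotopy class. Adegeest, Overmars, and Snoeyink [1] built a map for domains with holes in $O(C^2n\log n)$ time and space. Mitchell, Polishchuk, and Sysikaski [11] reduced the space to $O(Cn)$, with $O(C\log n)$ query time. They also obtained $O(Cn\log n)$ time, but only for a 2-approximation. The authors of [12] asked whether their result extends to the $C$-oriented setting.

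### 1.2 Our Results

We answer this question, and we also lower the dependence on $C$ from quadratic to linear. Our algorithm builds an exact map in $O(C(n+h\log h))$ time and $O(Cn)$ space. A distance query takes $O(C\log n)$ time, and a path is reported in $O(C)$ time per link. We assume neither a triangulation nor general position.

Thus the theorem of [12] holds for every set of orientations, with each bound multiplied by $C$. The construction time is optimal for every fixed $\mathcal C$. When $C$ grows, it matches the time that Chan's algorithm needs just to compute the $C$ trapezoidal decompositions on which the map is stored.

### 1.3 Algorithm Overview

As in [1, 11], we label the maximal free segments of each orientation by breadth-first search. The earlier algorithms test each orientation against every other one, which causes the factor $C^2$.

We instead maintain a single set $W$ that contains the region reached so far and is met by exactly the same maximal segments. We merge the orientations into $W$ one at a time and pull its boundary taut after each merge. The boundary then consists of noncrossing segments, and their number has a bound independent of $C$. Simplifying the lit region by a relative convex hull is an idea of [13]. Here we show that, for a family of parallel segments, the merge can be done by local convex hull scans.

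All remaining work consists of sweeping noncrossing segments through a trapezoidal decomposition. Keeping them in search trees follows [4], and paying logarithmic time only at a few junctions follows [12]. We implement the sweep with finger trees, in the spirit of Jordan sorting [8], and with a partition of a tree into word-size clusters, in the spirit of [5].

Section 2 sets up notation. Section 3 gives the main scheme and derives the theorem from three lemmas, which are proved in Section 4. Section 5 concludes.

## 2 Preliminaries

The model is a real RAM with integer words of $\Theta(\log n)$ bits. We write $F^\circ$ for the interior of $F$.

### 2.1 Chords and Labels

For $c\in\mathcal C$, a *$c$-chord* is a connected component of the intersection of $F$ with a line of orientation $c$. A *chord* is a $c$-chord for some $c\in\mathcal C$. It may be a single point, pass through vertices, or contain edges.

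Let $V_k=\{x\in F:d(x)\le k\}$, so that $V_0=\{s\}$. The *label* of a chord is the least $k\ge1$ such that it meets $V_{k-1}$. For $k\ge1$, $V_k$ is the union of the chords of label at most $k$. Hence, for $t\ne s$, $d(t)$ is the smallest label of the $C$ chords through $t$. By induction, $V_k$ is compact and connected. For each $c$, the union of the $c$-chords of label at most $k$ is compact as well.

Whenever one orientation $c$ is under discussion, we apply a linear map that makes it vertical. The *walls* of a vertical chord are the components of its intersection with $F^\circ$. A chord is *critical* if it contains a vertex. The critical $c$-chords cut $F$ into $O(n)$ trapezoids and triangles, called *cells*. This is the decomposition $\mathrm{VD}_c$.

The dual graph $\Gamma_c$ has a node for each cell and an arc, directed from left to right, for each wall of a critical chord. It is connected, has no directed cycle, and has $h$ more arcs than a spanning tree.

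A *window* is a noncritical chord that has parallel chords of larger label arbitrarily close to it. Critical chords and windows are called *canonical*.

**Observation 1.**

(a) *The function $d$ varies by at most 1 on a chord or edge, and by at most 3 on a cell.*

(b) *Every $x\in F$ has a neighborhood in $F$ whose points can be reached from $x$ with two links.*

(c) *Every cell contains $O(1)$ windows.*

*Proof.* (a) Two points of a cell are joined by moving down to its bottom side, along that side, and up.

(b) Take two orientations of $\mathcal C$ that include those of the edges through $x$. Near $x$, the domain is a union of closed quadrants spanned by them.

(c) Suppose two noncritical chords of a cell both miss $V_{k-1}$. They separate the trapezoid between them from the rest of $F$. Since $V_{k-1}$ is connected, it misses this trapezoid unless $s$ lies there. So the chords of the cell with label greater than $k$ form at most two intervals. By (a), only $O(1)$ labels occur in the cell. ∎

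The windows cut the cells into closed *blocks*. All chords strictly between the two vertical sides of a block have the same label, which we call the label of the block. Our map stores, for each $c$, the $O(n)$ blocks and canonical chords with their labels.

### 2.2 Tools and Accounting

We use three known results.

* Each $\mathrm{VD}_c$ can be computed deterministically in $O(n+h\log h)$ time [3].
* Such a subdivision can be preprocessed in linear time for point location in $O(\log n)$ time [10].
* Finger trees [7] store lists with access, insertion, and deletion at both ends in $O(1)$ amortized time. They concatenate lists of lengths $a$ and $b$ in $O(\log(2+\min\{a,b\}))$ amortized time. Within the same bound, they split a list into parts of lengths $a$ and $b$ at the place where a monotone predicate changes.

The algorithm runs in stages $k=1,2,\ldots$. Fix a large absolute constant $K$. A vertex, edge, cell, or critical wall is *near* stage $k$ if it contains a point $x$ with $|d(x)-k|\le K$. Everything that stage $k$ examines will be a bounded number of incidences away from a point with $|d(x)-k|\le3$. By Observation 1(a), it is therefore near, provided $K$ is large enough.

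Let $m_k$ be the number of near edges, and let $N(k,c)\ge m_k$ be the number of near objects of $\mathrm{VD}_c$. In Section 4.1 we designate $O(h+n/\log n)$ cells and walls of $\mathrm{VD}_c$ as *special*. Let $Z(k,c)$ count the near special objects, and put
$$T(k,c)=N(k,c)+Z(k,c)\log n .$$
By Observation 1(a), each object is near only $O(1)$ stages. Hence, for each $c$,
$$\sum_kN(k,c)=O(n),\qquad \sum_kT(k,c)=O(n+h\log n)=O(n+h\log h). \tag{1}$$

## 3 The Main Scheme of Our Algorithm

### 3.1 The Lit Set and Its Front

We maintain a closed set $W\subseteq F$. Its points are *lit*, and all other points of $F$ are *dark*. A *crosscut* is a segment, of any orientation, with endpoints on $\partial F$ and relative interior in $F^\circ$. During stage $k$ we keep three invariants. The first two are as follows.

**(I1)** $W$ is connected, $V_{k-1}\subseteq W$, and every chord that meets $W$ meets $V_k$.

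**(I2)** $W$ is a finite union of chords and of polygons with positive area. The part of its boundary in $F^\circ$ is the union of the relative interiors of a set $G$ of pairwise noncrossing crosscuts, called the *front*.

The front divides $F^\circ$ into open *faces*, each entirely lit or entirely dark. Every crosscut of $G$ has a dark face on at least one side. The vertices of $F$ and the endpoints of $G$ divide $\partial F$ into open *pieces*.

A piece adjacent to a lit face is lit. If a piece adjacent to a dark face has a lit point, then that point can only belong to a chord of the union in (I2) that runs along the edge. So the whole piece lies in this chord. In particular, every piece is entirely lit or entirely dark.

A *strip* is a dark face without holes that has one of two forms:

* a triangle bounded by two crosscuts and one piece;
* a convex quadrilateral bounded alternately by crosscuts and pieces.

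A strip is *reducible* if at most one of its pieces is dark. The third invariant is:

**(I3)** There is no reducible strip.

We store the sorted list of pieces on each edge and the angular order of the crosscuts at each endpoint. We also store the status, lit or dark, of each vertex, each piece, and the face beside each piece and each side of a crosscut. The faces themselves are not stored.

By (I1), lit points have $d\le k+1$ and dark points have $d\ge k$. Every point of the front is a limit of dark points, so Observation 1(b) gives
$$k-2\le d(x)\le k+1\qquad\text{for every point } x \text{ of the front}. \tag{2}$$

**Lemma 1.** *If (I1)–(I3) hold in stage $k$, then $|G|=O(m_k)$.*

*Proof.* Form a plane multigraph whose arcs are the crosscuts of $G$. Its nodes are the vertices and open edges of $F$ that contain an endpoint of $G$. For an open edge, we contract the shortest subsegment containing these endpoints. There are no loops, and by (2) there are $\nu=O(m_k)$ nodes. Euler's formula gives $|G|\le3\nu+\phi$, where $\phi$ counts the faces of the multigraph with boundary length two. Call these faces *digons*.

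Each node has one corner on the obstacle side, so at most $\nu$ digons contain such a corner. Any other digon is bounded by two crosscuts and one or two pieces, and its angles on open edges are less than $\pi$. It is therefore a triangle or a convex quadrilateral. After removing any holes that it encloses, it is a face of $G$. There are three cases.

1. *The face is lit.* Every crosscut has a dark side, so there are at most $|G|/2$ such digons.

2. *The face is dark and encloses a hole.* Fix an orientation, and let $u$ be a highest vertex of the enclosed holes. Since $W$ is connected, $u$ is dark, so $d(u)\ge k$. Moving up from $u$, we reach a crosscut or an edge that contains an endpoint of one. By (2), $d(u)\le k+3$. So $u$ is near, and there are $O(m_k)$ such digons.

3. *The face is a strip.* By (I3) it has two dark pieces, on edges $e$ and $e'$. Suppose two such strips share the pair $e,e'$. In each, join the midpoints of its two pieces by a segment. Connect the two segments by arcs running outside $F$, just behind $e$ and $e'$. The resulting Jordan curve misses $W$. It crosses each of the four pieces exactly once, so it separates their lit endpoints. This contradicts (I1). Hence each pair of adjacent nodes has at most one such strip, and by planarity there are at most $3\nu$.

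Altogether $|G|\le O(m_k)+|G|/2$. ∎

We enlarge $W$ only by adding *records*, which are of two kinds.

* A *primary* record of stage $k$ is a canonical chord or a block of label $k$.
* A *derived* record is a polygon $Q\subseteq F$ with at most three *supports*. These are segments in $Q$, each contained in an earlier record, such that every chord meeting $Q$ meets a support.

A primary record is connected, lies in $V_k$, and meets $V_{k-1}$. So adding a record of either kind preserves (I1). Each crosscut of the front will lie in a single record and point to it.

### 3.2 The Algorithm

The algorithm alternates between two procedures.

**Lemma 2 (Label).** *Let $k\ge2$, and suppose stage $k-1$ has ended with $V_{k-1}\subseteq W$. For any $c$, the blocks and canonical $c$-chords of label $k$ can be found in $O(T(k,c))$ time.*

**Lemma 3 (Add).** *Suppose (I1)–(I3) hold in stage $k$, and the $c$-chords of label at most $k$ are known. In $O(T(k,c))$ time, we can enlarge $W$ by records so that it contains all these chords and (I1)–(I3) still hold.*

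Each call will retain $O(N(k,c))$ words of data.

We first compute all $\mathrm{VD}_c$. In stage 1, we give label 1 to the $C$ chords through $s$ and initialize $W$ to one of them. Its walls form the front, and the invariants hold. We then call Add for every $c$. In stage $k\ge2$, we call Label for every $c$ and afterwards call Add for every $c$.

At the end of stage $k$ we have $V_k\subseteq W$, so the invariants for stage $k+1$ hold. Moreover, at that moment,
$$\text{a chord meets } W \text{ if and only if its label is at most } k+1. \tag{3}$$
We stop at the first stage that labels nothing. Then the sets $V_k$ have stopped growing, so they equal $F$ by Observation 1(b), and every chord has been labeled.

Paths are recovered from the records.

**Lemma 4.** *Given a chord $\sigma$ of label $k\ge2$, we can find a chord $\tau$ of label $k-1$ that meets it. This takes $O(C)$ time if $\sigma$ is canonical and $O(C\log n)$ time otherwise. The chord $\tau$ is canonical, unless $\sigma$ and $\tau$ are both noncanonical and end on the same two edges.*

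**Theorem 1.** *Given a $C$-oriented polygonal domain with $n$ vertices and $h$ holes, and a source $s$, a link distance map of size $O(Cn)$ can be built deterministically in $O(C(n+h\log h))$ time and $O(Cn)$ space. For any query point $t$, it returns $d(t)$ in $O(C\log n)$ time and a minimum-link $s$-$t$ path in $O(C(\log n+d(t)))$ time.*

*Proof.* The construction bounds follow from Lemmas 2 and 3 by summing (1) over all $c$.

For a query $t\ne s$, locate $t$ in each of the $C$ labeled decompositions and choose a chord through $t$ of smallest label $k=d(t)$. Repeated use of Lemma 4 gives chords of labels $k,k-1,\ldots,1$ in which consecutive chords meet. They contain a $k$-link path from $t$ to $s$.

The noncanonical chords form an initial part of this sequence, and they all meet one edge. By Observation 1(a), there are $O(1)$ of them. The query bound follows. ∎

With $O(C^2n)$ extra preprocessing time, we can apply Lemma 4 in advance to all canonical chords. A path query then takes $O(C\log n+d(t))$ time, and the space remains $O(Cn)$.

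The following lower bound is known for rectilinear domains (see [4, 12]). We include a short proof that works for any set of orientations.

**Theorem 2.** *For every fixed $\mathcal C$, computing $d(t)$ requires $\Omega(n+h\log h)$ time in the algebraic computation tree model.*

*Proof.* The term $\Omega(n)$ is the cost of reading the input. After a linear map, $\mathcal C$ contains the horizontal and vertical orientations. Let $a_1,\ldots,a_h\in[-1,1]$ and $\delta=2/(2h-1)$.

Place three rectangular rooms with $y$-range $[-2,4]$ in a row. Join them by two horizontal necks with $y$-range $[0,1]$, so long that no nonhorizontal chord spans half the length of a neck. In the middle room put $h$ rectangular holes with disjoint $x$-ranges and with $y$-ranges $[a_i,a_i+\delta]$. Put $s$ and $t$ at height 2 in the two outer rooms.

Neither the first nor the last link of an $s$-$t$ path can reach the middle of a neck. So $d(t)\le3$ exactly when a horizontal chord passes through both necks, that is, when the open intervals $(a_i,a_i+\delta)$ fail to cover $[0,1]$. A cover needs $h$ distinct intervals, and every ordering of the $a_i$ occurs in some cover. Thus the covering inputs form at least $h!$ connected components. By Ben-Or's theorem [2], deciding membership in such a subset of $\mathbb R^h$ takes $\Omega(\log h!-h)$ steps. ∎

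## 4 The Algorithms for Processing a Front

Fix the stage $k$ and the orientation $c$, drawn vertically. We abbreviate $N=N(k,c)$ and $T=T(k,c)$.

### 4.1 Sweeping a Front

Let $G$ be a front. The *event chords* are the critical $c$-chords, the windows of orientation $c$ found so far, and the $c$-chords through endpoints of $G$. The *anchors* are the vertices of $F$, the endpoints of $G$, and the endpoints of event chords.

Consider a wall of an event chord. If no crosscut crosses it, keep the whole wall. Otherwise keep only its two *stubs*, which run from its ends to the nearest crossings. Together with $G$, these segments divide $F$ into trapezoids, possibly degenerating to triangles. Call this subdivision $\Sigma$.

A trapezoid of $\Sigma$ is *inner* if both its top and its bottom lie on crosscuts. Any other trapezoid has its top or bottom on an edge, so it lies between two consecutive event chords of one cell.

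We need to discover the cells met by $G$ in topological order, without paying for a heap operation at each cell. For this we preprocess $\Gamma_c$ once. Let $b=\lceil\frac12\log_2n\rceil$.

**Lemma 5.** *In $O(n)$ time we can choose $O(h+n/b)$ special cells with the following properties. Each component of the rest of $\Gamma_c$, called a* cluster, *is a tree with at most $b$ cells and with one or two walls to special cells. Contracting the clusters creates no directed cycle.*

*Proof.* Root a spanning tree of $\Gamma_c$. Mark the root and both ends of the $h$ remaining arcs. Working upward, also mark a cell whenever the unmarked subtree hanging from it exceeds $b$ cells. Close the marked set under lowest common ancestors, which at most doubles it. Each remaining component has one arc going up the tree and at most one going down. In particular, there are no more two-arc components than marked cells.

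Suppose a component has one incoming and one outgoing arc, but the path between them is not directed. Follow this path from the incoming arc, and mark the cell where it first turns back. Each new component then has only one outside arc, or has two outgoing arcs, or has an incoming and an outgoing arc joined by a directed path. Declare the marked cells special. A directed cycle after contraction would now lift to one in $\Gamma_c$. ∎

A wall is *special* if it joins two special cells or is an outside wall of a cluster that has two. There are $O(h+n/b)$ special walls.

**Lemma 6.** *Let $G$ be a front with $O(N)$ crosscuts that satisfies (2). In $O(T)$ time we can construct $\Sigma$ within all cells that $G$ meets. If the $c$-chords of label $k$ are known, we can also find, for each inner trapezoid whose interior meets such a chord, one of these chords.*

*Proof.* Vertical crosscuts are walls of event chords and need no sweeping. Assign each endpoint of the other crosscuts to the cell that its crosscut enters there. This is done by merging the sorted endpoints on each edge with the list of cells along that edge. By (2), all objects involved are near, so it takes $O(N)$ time.

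*Processing a cell.* For a critical wall $w$, we store in a finger tree the crosscuts that cross $w$, from top to bottom. Let $f(w)$ be their number. Once the lists on the left side of a cell are known, we do the following.

1. Concatenate these lists, and the crosscuts starting on the left side, in vertical order.
2. Pass through the event chords inside the cell from left to right. At each one, crosscuts end or start only at the two ends of the list.
3. Split the list at the anchors on the right side, remove the crosscuts ending there, and hand the sublists to the walls of that side.

The first and last elements of the lists give all the stubs. If the cells are processed in topological order, the stubs are attached to each crosscut from left to right. This yields $\Sigma$.

*Inner trapezoids.* An inner trapezoid corresponds to a maximal stretch during which two crosscuts remain adjacent in the lists. Alongside each list we keep a second finger tree. It holds the adjacent pairs whose trapezoid has not yet met a chord of label $k$.

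A concatenation or insertion creates at most one pair, at the seam. A split or removal destroys at most one. So the second list undergoes the same operations as the first, and it is never longer. Whenever we pass a chord of label $k$, or an interval of such chords, we report and delete all pairs of the second list that continue across it. Each trapezoid is reported at most once.

*Cost of the list operations.* Successively concatenating lists of lengths $a_1,\ldots,a_r$ costs
$$O\Big(\sum_i\log\big(2+\min\{a_i,\ a_1+\dots+a_{i-1}\}\big)\Big).$$
The same bound holds for the reverse splits. Since $\log(2+x)$ is subadditive, the cost is $O(1+\sum_{i\ne j}\log(2+a_i))$ for any index $j$ we choose. We may therefore omit one wall on each side of the cell.

Moreover, $f(w)$ is at most the sum of $f$ over the opposite side plus the number of endpoints in the cell. So we may instead omit two walls on the same side. Thus, for any two walls $w',w''$ of the cell, its cost is $O(1)$ per anchor and endpoint, plus
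$$O\Big(\sum_{w\ne w',w''}\log(2+f(w))\Big), \tag{4}$$
where $w$ ranges over the walls of the cell.

At a special cell, each special wall contributes $O(\log n)$ to (4). Any other wall $w$ is the only outside wall of a cluster, so $f(w)$ is at most the number of endpoints in that cluster. The special cells therefore cost $O(T)$ in total.

Now root a cluster at one of its outside walls. Give a wall $w$ weight $\infty$ if the other outside wall equals $w$ or lies below $w$. Otherwise its weight is the number of endpoints in the subtree below $w$. A crosscut crosses $w$ at most once, so $f(w)$ is at most the weight of $w$.

At each cell, omit from (4) the parent wall and a heaviest child wall. The remaining walls have finite weight. If one of them lies below another, it has at most half the weight. Hence those with weights in $[2^j,2^{j+1})$ have disjoint subtrees. If the cluster contains $M$ endpoints, the walls of positive weight contribute
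$$O\Big(M\sum_{j\ge0}(j+1)2^{-j}\Big)=O(M).$$
Walls of weight zero cost $O(1)$ each. The clusters therefore cost $O(N)$ in total.

*Order of processing.* Call clusters and special cells *units*. By Lemma 5, we can fix in advance a topological order of the units, and one of the cells inside each cluster. A cell is *pending* if it is unprocessed and either a crosscut starts in it or it has received a nonempty list.

We process one unit at a time. The pending cells of a cluster are kept in a $b$-bit word. A table of size $2^b=O(\sqrt n)$ finds the first of them in constant time. The units are handled in three rounds.

1. Process the clusters that have a pending cell and no incoming wall.
2. Use a heap to process special cells, and clusters with both an incoming and an outgoing wall, in topological order. Such a unit enters the heap when it receives a nonempty list. It is in the heap initially if some crosscut starts in it and ends in another unit.
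3. Process all units that still have a pending cell.

A unit in round 3 sends out no crosscut. Indeed, either it has no outgoing wall, or it received nothing and every crosscut starting in it also ends in it. By acyclicity, such a crosscut never leaves the unit. So every unit is processed after all of its input has arrived.

A unit enters the heap only if it is a special cell met by $G$, or if $G$ crosses one of its special walls. The heap therefore costs $O(Z(k,c)\log n)$. ∎

### 4.2 Labeling

*Proof of Lemma 2.* By (3), we must find the unlabeled $c$-chords that meet $W$. A chord meets $W$ exactly when it meets $G$ or contains a lit point of $\partial F$. To see this, follow the chord from a point in a lit face until it leaves that face. If the chord is unlabeled, its lit points became lit during stage $k-1$.

It is thus enough to examine the cells and critical chords that meet $G$ or meet an edge on which some point became lit during stage $k-1$. All of these are near. By Lemma 1, we may apply Lemma 6 to $G$.

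Between two consecutive event chords of a cell, all chords cross the same crosscuts and end on the same pieces. So either all of them meet $W$ or none does, and the sweep and the stored statuses tell us which. Each event chord is decided by inspecting its walls and boundary points. We give label $k$ to the unlabeled chords that meet $W$, and we merge consecutive intervals into blocks. The total time is $O(T)$. ∎

The proof also shows that every window of label $k$ passes through an endpoint of this front $G$.

### 4.3 Adding an Orientation

The following observation supplies supports for convex records.

**Observation 2.** *Let $Q\subseteq F$ be a convex polygon, and let $X\subseteq Q$ be a connected set containing its corners. Every chord that meets $Q$ meets $X$.*

*Proof.* The line of the chord cannot have all corners strictly on one side, so it meets $X$. Its intersection with $Q$ is connected and hence lies in the chord. ∎

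*Proof of Lemma 3.* Apply Lemma 6 to $G$. Extend $\Sigma$ to the cells that meet a $c$-chord of label $k$. Those not met by $G$ are simply cut by their event chords. The resulting part of $\Sigma$ has size $O(N)$, and the stored statuses tell us which of its trapezoids are lit. We perform three steps.

**Step 1: Filling.** Add the primary records of stage $k$ and orientation $c$. Chords of smaller label already lie in $V_{k-1}\subseteq W$.

Next add the closure of every previously dark inner trapezoid whose interior meets a $c$-chord of label $k$. Its supports are its top, its bottom, and the part of that chord between them. Observation 2 shows that these are valid supports.

Call the resulting set $W_1$. A trapezoid that is not inner lies between consecutive event chords, so it is either contained in a new block or has interior disjoint from the new primary records. Consequently, each open trapezoid, open stub, and uncrossed wall of $\Sigma$ is contained in $W_1$ or disjoint from it. In Step 2, "lit" and "dark" refer to $W_1$. A lit stub beside a dark trapezoid was not in $W$, so it lies in a single record of Step 1.

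**Step 2: Tightening.** We treat both sides of every nonvertical crosscut $g\in G$, and describe the lower side.

Let $t_0,\ldots,t_r$ be, from left to right, the endpoints of $g$ and the points where stubs reach $g$ from below. Let $b_i$ be the anchor at the other end of the stub at $t_i$, and put $b_0=t_0$ and $b_r=t_r$. Let $\Delta_i$ be the trapezoid directly below $t_{i-1}t_i$. It is convex, so it contains the possibly degenerate quadrilateral $b_{i-1}b_it_it_{i-1}$.

Call an index $i$ *lit* if $i\in\{0,r\}$ or the stub $b_it_i$ is lit. Let $i<j$ be consecutive lit indices. Since $W_1$ is closed, either $j=i+1$ and $\Delta_j$ is lit, or all of $\Delta_{i+1},\ldots,\Delta_j$ are dark.

In the dark case, compute the upper convex hull of $b_i,\ldots,b_j$ by a linear scan, keeping collinear points as hull vertices. The closed region between this hull and $t_it_j$ is a *pocket*. It lies in $\Delta_{i+1}\cup\dots\cup\Delta_j\subseteq F$. If $(i,j)=(0,r)$, the hull is $g$ itself and we add nothing. Otherwise the pocket has positive height except possibly at an endpoint of $g$. We add it as a record with supports $b_it_i$, $t_it_j$, and $t_jb_j$.

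To verify these supports, let $R$ be the set of points strictly below the hull and within its $x$-range. This set is convex. Suppose a chord contains a point $p$ of the pocket. Since $p\notin R$, one of the two rays from $p$ along the chord's line misses $R$. That ray stays in the pocket until it meets the top or a vertical side. So the chord meets a support.

Let $W_2$ be the union of $W_1$ and the pockets. Let $G'$ consist of all hull edges not contained in $\partial F$ and all lit uncrossed walls of $\Sigma$, with duplicates removed. Every segment of $G'$ lies in $W_2$. We establish two facts.

*(i) $G'$ consists of pairwise noncrossing crosscuts.*

A hull edge below $g$ passes strictly above the anchors between its ends. So its relative interior lies in $F^\circ$, unless it is the bottom side of a trapezoid and runs along $\partial F$. The only vertical segments of $\Sigma$ that it can cross are stubs reaching $g$ from below, and no other hull crosses those. If a hull edge runs along a crosscut of $G$, it equals that crosscut, because its ends are anchors.

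It remains to look inside a trapezoid. At most two hulls pass through it, one belonging to its top and one to its bottom. The first lies on or above the segment joining the highest anchors of its two vertical sides. The second lies on or below the segment joining the lowest anchors. If they meet inside the trapezoid, both coincide there with the same segment between two anchors. That segment is then an edge of both hulls.

*(ii) Every point $p\in W_2\cap F^\circ$ that is not on $G'$ is interior to $W_2$.*

* If $p$ is on a nonvertical crosscut $g\in G$, then $g$ is not a hull edge. On each side of $g$, a half-neighborhood of $p$ is covered by lit trapezoids and pockets of positive height.
* If $p$ is inside a lit stub, then on each side the stub bounds a lit trapezoid or a pocket.
* Otherwise $p$ lies in an open lit trapezoid, or it lies in a pocket but on none of the pocket's sides.

By (i) and (ii), deleting from $G'$ the crosscuts with no dark side, now with respect to $W_2$, gives the front of $W_2$. So (I2) holds. Each remaining crosscut is an old crosscut, an edge of a pocket, or a wall contained in a record of Step 1. In each case it lies in a single record.

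At most two hull edges cross each trapezoid, so we can insert the hulls into $\Sigma$ in $O(N)$ time. From this subdivision we read off the new front, its orders, and all changed statuses. The new front has $O(N)$ crosscuts.

**Step 3: Reducing.** We now fill all reducible strips of $W_2$. Starting on each dark side of a crosscut, walk at most four sides along the boundary of the face. This finds the triangles and convex quadrilaterals of the required form.

Such a polygon encloses a hole exactly when some stub or wall ending on its boundary starts at a vertex in its interior. For the forward direction, take a highest vertex of the enclosed holes. The new front satisfies (2), so a second application of Lemma 6, together with the walls of the cells along the pieces, lets us perform all these tests in $O(T)$ time.

Add the closure of each reducible strip as a record. Its supports are its two crosscuts and, for a quadrilateral, one closed lit piece. That piece is adjacent to a dark face, so it lies in a chord record, as noted in Section 3.1. The supports form a connected set containing all the corners, so Observation 2 applies.

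Finally, delete the crosscuts that no longer have a dark side. The remaining dark faces and their pieces are unchanged, so (I3) holds. Invariant (I2) is preserved, and (I1) holds because we added only records. The total time is $O(T)$. ∎

Lemma 1 applies afresh after each call. The size of the front therefore does not accumulate over the $C$ calls of a stage.

### 4.4 Retrieving Paths

*Proof of Lemma 4.* Let $W$ and $G$ be the lit set and front at the start of stage $k$. By (3), $\sigma$ meets $W$ but meets no record from a stage before $k-1$. We first find a record of stage $k-1$ that $\sigma$ meets.

For a canonical $\sigma$, Label stores a pointer to such a record, chosen as follows.

* If $\sigma$ meets a crosscut of $G$, use the record of that crosscut. This covers all windows.
* If $\sigma$ contains a lit vertex, use the record that first lit the vertex. Add notes this record at the vertex.
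* Otherwise $\sigma$ contains both a dark vertex and a lit point. It thus contains a point of the boundary of $W$ relative to $F$ that is neither a vertex nor on $G$. This point lies on a lit piece beside a dark face. Use the chord record containing that piece.

For noncanonical chords we retain two kinds of sorted lists. For each cell examined by Label, we keep its event chords. With each of them, and with each interval between them, we keep a crosscut of $G$ that it meets, if there is one. For each edge and each call of Add that affects it, we keep the newly lit parts of the edge with their records. These lists take $O(N)$ space per call. Each cell has $O(1)$ lists and each edge has $O(C)$.

A noncanonical $\sigma$ either meets $G$ or has a lit endpoint. So $O(C)$ binary searches find a suitable record.

Now, while the current record is derived, test its supports against $\sigma$ and move to the record containing a support that $\sigma$ meets. Each move goes back by at least one phase of a call of Add. There are four phases per call: primary records, inner trapezoids, pockets, and strips. We never leave stage $k-1$, so after $O(C)$ moves we reach a primary record of label $k-1$.

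If this record is a chord, it is the required $\tau$. Suppose it is a block $B$. If $\sigma$ meets one of the two canonical chords bounding $B$, let $\tau$ be that chord. Its label is at most $k-1$ by compactness, and at least $k-1$ because it meets $\sigma$.

Otherwise $\sigma$ lies in $B$ and joins relative interior points of its top and bottom. It contains no vertex. All parallel chords close to it also meet $B$ and so have label at most $k$. Hence $\sigma$ is not canonical. Let $\tau$ be the chord of $B$ through an endpoint of $\sigma$. It has label $k-1$, is noncanonical, and ends on the same two edges as $\sigma$. ∎

## 5 Conclusions

A $C$-oriented link distance map can be built in $O(C(n+h\log h))$ time. This extends the rectilinear bound of [12] to every fixed set of orientations, where it is optimal. For general $C$, it improves the $O(C^2n\log n)$ bound of [1, 11].

When $C$ grows, the $C$ decompositions alone have size $\Theta(Cn)$, so a sublinear dependence on $C$ would require a different kind of map. We have not proved that a factor of $C$ is necessary for computing a single distance. We also do not know whether paths can be reported in constant time per link without the extra $O(C^2n)$ preprocessing. The other question raised in [12], on unrestricted orientations, is not settled here.
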